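\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\TT}{\mathbb T}
\newcommand{\calt}{\mathcal T}
\newcommand{\cale}{\mathcal E}
\newcommand{\calh}{\mathcal H}
\newcommand{\calr}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\emu}{em}
\DeclareMathOperator{\ind}{ind}
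\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Euler}{Euler}
\DeclareMathOperator{\Gr}{Grass}

\title[Thom polynomials without blow-up trees]{Thom polynomials without blow-up trees, and the Thom series of $A_7$ and $A_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a residue formula for the Thom polynomials of all finite contact singularities, whose kernel is a sum of ratios of determinants over the solutions of one explicit system of equations. For the Morin singularities $A_k$ with $k\le 8$ we prove a second formula, whose ingredients are the bases of an explicit matroid and the volumes of explicit cones. This gives closed formulas for $A_7$ and $A_8$ in every relative dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give two formulas which replace the blow-up tree in B\'erczi's residue formula \cite{Be} for Thom polynomials of Morin singularities. The first holds for all $A_k$, and more generally for all finite contact singularities. The second is purely polyhedral and holds for $A_k$ with $k\le 8$.

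Let $A$ be a commutative, associative, nilpotent $\CC$-algebra of dimension $k$. A germ $f:(\CC^n,0)\to(\CC^m,0)$ has the \emph{contact singularity} $A$ if $(x_1,\dots,x_n)/(f_1,\dots,f_m)\cong A$. Such germs form a subset $\Sigma_A$ of the space of $(k+1)$-jets. The \emph{Thom polynomial} $\Tp_A^{n,m}$ is the $\GL(n)\times\GL(m)$-equivariant class of its closure. Evaluated on a sufficiently generic holomorphic map $f:N\to M$, it gives the class of the locus where $f$ has this singularity. It depends only on $\ell=m-n$ and on the classes $c_i=c_i(f^*TM-TN)$. The collection of these polynomials for all $\ell$ is the \emph{Thom series} of $A$; see \cite{FR,Ri2}. The Morin singularity $A_k$ corresponds to $t\CC[t]/t^{k+1}$, and we write $\Tp_k^{n,m}$ for its Thom polynomial.

The cases $k=1,2$ are due to Porteous and Ronga, and a formula for $k=3$ appeared in \cite{BFR}. Rim\'anyi \cite{Ri1} computed $\Tp_k$ for $k\le8$ when $\ell=0$. B\'erczi and Szenes \cite{BS} wrote $\Tp_k$ as an iterated residue containing the multidegree $Q_k$ of a Borel orbit closure, and they determined $Q_k$ for $k\le6$. Kazarian \cite{Ka} identified this orbit with a set of multiplication tables, and extended the residue formula to other algebras. The difficulty with these formulas is that associativity does not cut out the orbit closure, and the remaining equations are not known in general.

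B\'erczi \cite{Be} avoids $Q_k$ by repeatedly blowing up a non-reductive quotient. His main theorem expresses $\Tp_k$ as the residue of a sum over the leaves of a tree. The tree is the output of an algorithm involving choices of centres and changes of coordinates, and it is written down for $k\le5$. An extension to other contact singularities is announced there, but not carried out.

Our Theorem A is a formula of the same shape for every contact singularity. It needs no resolution and no equations of the orbit closure. The leaves are replaced by the points of one linear section of the orbit itself, so its terms are algebraic rather than combinatorial.

Theorem B gives a toric formula of the kind sought in \cite{Be}, with all its data listed in advance, for $k\le8$. To our knowledge the explicit Morin Thom series in the literature stop at $k=6$. For $k=7,8$ our sums are finite but long, and we have not expanded them into Chern monomials. We do not obtain a polyhedral formula for $k\ge9$. The proofs are independent of the main theorem of \cite{Be}.

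\section{The strategy and the results}\label{sec:results}

Fix $1\le n\le m$ and put $\ell=m-n$. Let $e_1,\dots,e_k$ be the standard basis of $\CC^k$, and let $G=\GL(k)$. Let $T\subset G$ be the diagonal torus, with weights $z_1,\dots,z_k$, and let $B$ be the stabiliser of the subspaces $F^l=\langle e_l,\dots,e_k\rangle$. A point $u$ of $\VV=\Hom(\Sym^2\CC^k,\CC^k)$ is a commutative product $e_ie_j=\sum_l u_{ij}^le_l$. The weights of $\VV$ are
\[w_{ij}^l=z_l-z_i-z_j\qquad(i\le j).\]

For a homogeneous rational function $K(z_1,\dots,z_k)$ put
\[
\calt(K)=\Big[\frac1{z_1\cdots z_k}\Big]\ K\cdot\prod_{i<j}(z_j-z_i)\prod_{i=1}^k z_i^{\ell}\Big(1+\frac{c_1}{z_i}+\frac{c_2}{z_i^2}+\cdots\Big).
\]
The bracket denotes a coefficient of the expansion in the domain $|z_1|\ll\dots\ll|z_k|$. Up to sign conventions this is the iterated residue of \cite{BS,Be}. A composition $\mathbf d$ of $k$ divides $\{1,\dots,k\}$ into consecutive blocks $\{p+1,\dots,p+d\}$. We let $z^{\mathbf d}$ be the product over the blocks of $z_{p+1}^{d-1}z_{p+2}^{d-2}\cdots z_{p+d}^0$.

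Our strategy has three steps.

1) A Thom polynomial is obtained by applying $\calt$ to the equivariant multiplicity of a cone in $\VV$. We show that this multiplicity is determined by the tangent spaces of the cone along one general linear section. Such a section misses the boundary of the orbit, and Theorem A follows.

2) For Morin singularities we grade the structure constants by the \emph{defect} $l-i-j$. In defect $0$ the orbit is a torus, and in defect $1$ it is a family of linear spaces over this torus. We impose the other associativity equations by a localised Euler class, using their syzygies to remove the redundancy. For $k\le8$ the syzygies also form a family of linear spaces over a torus, so the resulting class is computed by a matroid.

3) This class differs from the class of the Morin orbit by terms supported on other components of the variety of nilpotent algebras. There is one such term for $k=7$ and there are three for $k=8$. We identify and subtract them.

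\subsection{The general formula}
Let $A$ be as in the introduction. Choose a basis of $A$ in which each power $A^j$ is one of the $F^l$ or zero, and let $\mu\in\VV$ be the multiplication table. Let $\mathbf d=(\dim A/A^2,\dim A^2/A^3,\dots)$, and let $P\supset B$ be the stabiliser of the powers of $A$. Put $O=P\mu$ and $d=\dim O$.

Choose a linear map $\pi:\VV\to\CC^d$ such that $\ker\pi\cap\overline O=\{0\}$, and such that $\pi^{-1}(1,\dots,1)$ meets $\overline O$ transversally and only in $O$. Since $\overline O$ is a cone, a general $\pi$ has these properties. Let $W$ be the diagonal operator on $\VV$ with entries $w_{ij}^l$.

\begin{thmA}
For every $A$ and all $n\le m$ with $\Sigma_A\ne\emptyset$,
\[
\Tp_A^{n,m}=\calt\Bigg(z^{\mathbf d}\sum_{\substack{u\in O\\ \pi(u)=(1,\dots,1)}}\frac{\det(\pi W^{-1}J_u)}{\det(\pi J_u)}\Bigg),
\]
where the columns of $J_u$ form any basis of $T_uO=\mathrm{Lie}(P)\cdot u$.
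\end{thmA}

The index set does not depend on $n,m$ or $z$. By the Cauchy--Binet formula, the sum is a linear combination of fractions $1/\prod w_{ij}^l$ with $d$ linear factors each.

For $A_k$ we have $z^{\mathbf d}=1$ and $d=\binom k2$. Put $f_1=t$ and $f_i=\sum_{j=i}^k\beta_{ij}t^j$ for $2\le i\le k$, with $\beta_{ii}\neq0$. The relations
\[f_if_j\equiv\sum_l u_{ij}^l(\beta)f_l \pmod{t^{k+1}}\]
define Laurent polynomials $u_{ij}^l(\beta)$. The map $\beta\mapsto u(\beta)$ is an isomorphism onto $O$, whose inverse is obtained by computing the powers of $e_1$. Hence, for all $k$,
\begin{equation}\label{morin}
\Tp_k^{n,m}=\calt\Bigg(\sum_{\beta:\ \pi u(\beta)=(1,\dots,1)}\frac{\det(\pi W^{-1}\,\partial u/\partial\beta)}{\det(\pi\,\partial u/\partial\beta)}\Bigg).
\end{equation}
Here $\pi$ may be any matrix whose entries are algebraically independent over $\QQ$.

\subsection{The polyhedral formula}
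Let $2\le k\le 8$, let $y$ be an auxiliary variable, and put $\eps_{ij}^l=z_l-z_1-z_i-z_j$. We introduce two lists.

The list $\mathbf P_k$ consists of the weights $w_{ij}^{i+j}$ with $i\le j$ and $i+j\le k$. For $k=8$ it also contains $y-\eps_{12}^7$, $y-\eps_{22}^8$ and $y-\eps_{13}^8$.

The list $\mathbf L_k$ consists of linear forms in variables $a_1,\dots,a_{k-1},b_1,b_2$, and each entry $x$ carries a weight $\gamma(x)$. It contains the form $a_{ij}=a_i+a_j-a_{i+j}$ with weight $w_{ij}^{i+j+1}$, for each $i\le j$ with $i+j\le k-1$. For $k=7,8$ it has the following further entries.
\[
\begin{array}{c|cccccc}
\text{weight}&y-\eps_{12}^6&y-\eps_{22}^7&y-\eps_{13}^7&y-\eps_{32}^8&y-\eps_{23}^8&y-\eps_{14}^8\\ \hline
k=7&b_1&b_1&-b_1&&&\\
k=8&b_1+a_{16}&b_1&b_2-b_1&b_2&a_{11}&-b_2-a_{12}
\end{array}
\]

We use the following terminology for any such pair of lists $(\mathbf P,\mathbf L)$. A \emph{basis} is a maximal linearly independent sublist $I\subset\mathbf L$. An \emph{exchange} for $I$ is a pair $x\in I$, $x'\notin I$ such that $I-x+x'$ is a basis. A basis is \emph{admissible} if it has no exchange in which $\gamma(x')=\gamma(x)$ and $x'$ precedes $x$. For our lists this condition only concerns the two equal weights in the table.

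Let $\Gamma_I$ be the cone generated by $\mathbf P$ and by the differences $\gamma(x')-\gamma(x)$ over all exchanges for $I$. If $\Gamma_I$ contains a line, put $\vol\Gamma_I=0$. Otherwise triangulate it, and put
\[\vol\Gamma_I=\sum\frac{|\det(g_1,\dots,g_s)|}{g_1\cdots g_s}.\]
The sum runs over the maximal simplicial cones, the $g_i$ are their generators, and the determinant is taken in the lattice generated by $\mathbf P$. Define
\begin{equation}\label{Ktor}
K_k^{\rm tor}=\pm\,\frac{\displaystyle\prod_{i\ge1,\ j\ge2,\ i+j+3\le l\le k}\eps_{ij}^l}{\displaystyle\prod_{i\le j,\ i+j+2\le l\le k}w_{ij}^l}\cdot\Bigg(\sum_{I\subset \mathbf L_k\text{ admissible}}\frac{\vol\Gamma_I}{\prod_{x\in I}\gamma(x)}\Bigg)_{y=0},
\end{equation}
with the sign $+$ for $k\le6$ and $-$ for $k=7,8$.

To describe the corrections, we write
\[
\widehat K=\sum_{\sigma\in S_k}\sigma\Big(\frac{K}{\prod_{i<j}(z_i-z_j)}\Big),\qquad
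D_r=\prod_{i\le j\le r<l}w_{ij}^l,\qquad \Delta_r=\prod_{i\le r<l}(z_i-z_l).
\]
Let $\chi_r=(1,\dots,1,2,\dots,2)$, with $r$ entries equal to $1$. Let $p_r(K)$ be the constant term of the expansion of $(D_r\Delta_r\widehat K)(z+s\chi_r)$ at $s=\infty$. Finally, put
\[
\Pi_rK=K-p_r(K)\,\frac{z^{(r,k-r)}}{D_r},\qquad
K_Z=\frac{z_2^2z_3z_6}{w_{11}^5\,w_{15}^8\prod_{i\le j\le4}w_{ij}^6w_{ij}^7w_{ij}^8}.
\]

\begin{thmB}
For all $n\le m$ we have
\begin{align*}
\Tp_k^{n,m}&=\calt(K_k^{\rm tor})\qquad(2\le k\le6),\\
\Tp_7^{n,m}&=\calt(\Pi_4K_7^{\rm tor}),\\
\Tp_8^{n,m}&=\calt(K'-\kappa K_Z),\qquad\text{where }K'=\Pi_4\Pi_5K_8^{\rm tor}.
\end{align*}
The rational function $\widehat{K'}/\widehat{K_Z}$ is regular at $\chi_*=(5,6,7,8,9,13,14,14)$, and $\kappa$ is its value there.
\end{thmB}

\noindent\textbf{Example.} For $k=4$ the closure $\overline O$ is the quadric $g=u_{11}^2u_{22}^4-u_{12}^3u_{13}^4=0$ in the space $\CC^7$ with coordinates $u_{ij}^l$, $i+j\le l$. Let $D$ be the product of the seven weights.

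In Theorem A the linear section is a line, say with direction $v$. There are two terms, each of the form $dg_u(Wv)/(D\,dg_u(v))$. By the residue theorem on the line, their sum is $(z_4-2z_1-z_2)/D$.

In Theorem B there is a single basis $I=\{a_{11},a_{12}\}$, and $\Gamma_I$ is the cone over a square. Its volume is $(z_4-2z_1-z_2)/(w_{11}^2w_{12}^3w_{13}^4w_{22}^4)$. Both theorems therefore give the kernel found in \cite{BS}.

\section{Equivariant localisation and multidegrees}

We use equivariant Chow groups with rational coefficients \cite{EG}. Recall that $A_j^G(Y)=0$ for $j>\dim Y$.

Let a torus act diagonally on $\CC^N$ with nonzero weights $w_1,\dots,w_N$. An equivariant Chow class $\zeta$ on a closed invariant subset pushes forward to a polynomial $[\zeta]$, its multidegree. Its \emph{equivariant multiplicity} is
\[\emu(\zeta)=[\zeta]/(w_1\cdots w_N).\]
This does not change when the ambient representation is enlarged. We need three standard facts about an invariant subvariety $X$.

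\begin{enumerate}
\item[(M1)] The multidegree is the integral of the Thom form (\cite{Ro}, \cite[\S2]{BS}):
\[[X]=\int_X\prod_{\alpha=1}^N e^{-|u_\alpha|^2}\Big(w_\alpha+\frac{d\bar u_\alpha\wedge du_\alpha}{2\pi i}\Big).\]
It is preserved by flat degenerations along diagonal one-parameter subgroups.
\item[(M2)] Let $X'\to X$ be proper, birational and equivariant. Suppose that $X'$ has finitely many fixed points, with nonzero tangent weights. Then $\emu(X)$ is the sum of the equivariant multiplicities of $X'$ at these points \cite[\S4]{Br}.
\item[(M3)] Let $X$ be the closure of a torus orbit whose weights generate a pointed cone $\Gamma$. Then $\emu(X)=\vol\Gamma$, computed in the lattice generated by these weights \cite[\S5]{Br}.
\end{enumerate}

\subsection{Multiplicities from a linear section}
The next proof is a version of Bott's argument for holomorphic vector fields \cite{Bo}, in the form used in \cite{Li}. Related residues on singular varieties appear in \cite{LS}.

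\begin{proposition}\label{section}
Let $X\subset\CC^N$ be an irreducible invariant cone of dimension $d$, and let $W=\mathrm{diag}(w_\alpha)$. Let $\pi:\CC^N\to\CC^d$ be linear with $X\cap\ker\pi=\{0\}$. Suppose that $\pi^{-1}(b)$ meets $X$ transversally at smooth points, and let the columns of $J_u$ be a basis of $T_uX$. Then
\[\emu(X)=\sum_{u\in X\cap\pi^{-1}(b)}\frac{\det(\pi W^{-1}J_u)}{\det(\pi J_u)}.\]
\end{proposition}

\begin{proof}
The case $d=0$ is trivial. For $d>0$, evaluate the weights at a point of the Lie algebra where none of them vanishes. Put $x=\pi u$ and $f=\pi W^{-1}u$. The map $x:X\to\CC^d$ is finite, and $|x|^2\ge c|u|^2$ on $X$ for some $c>0$.

Denote the right hand side by $R(b)$. Then $R\,dx_1\wedge\dots\wedge dx_d$ is the trace of $df_1\wedge\dots\wedge df_d$. The function $R$ is holomorphic off a hypersurface and homogeneous of degree $0$. It is locally square integrable, by the Cauchy--Schwarz inequality and because bounded subsets of $X$ have finite volume. So it extends holomorphically to $\CC^d$, and is constant.

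The vector field $v=\sum w_\alpha u_\alpha\partial/\partial u_\alpha$ is holomorphic and tangent to $X$. Hence $\mathsf D=\bar\partial-\iota_v$ satisfies $\mathsf D^2=0$. Put
\[\eta_0=\sum_\alpha\bar u_\alpha\,du_\alpha/w_\alpha,\qquad \eta_1=\sum_j\bar x_j\,df_j,\qquad \eta_s=(1-s)\eta_0+s\eta_1.\]
Then
\[\mathsf D\eta_0=-|u|^2+\sum_\alpha d\bar u_\alpha\wedge du_\alpha/w_\alpha,\qquad \mathsf D\eta_1=-|x|^2+\sum_jd\bar x_j\wedge df_j.\]
The forms $e^{\mathsf D\eta_s}$ have Gaussian decay on $X$, uniformly for $0\le s\le1$, and $X$ has polynomial volume growth. So $I(s)=(2\pi i)^{-d}\int_Xe^{\mathsf D\eta_s}$ is well defined.

We have $\frac{d}{ds}e^{\mathsf D\eta_s}=\mathsf D\omega$, where $\omega=(\eta_1-\eta_0)e^{\mathsf D\eta_s}$ has components of types $(j+1,j)$. On the smooth locus of $X$ there are no forms of holomorphic degree $d+1$. There the $(d,d)$ part of $\mathsf D\omega$ is therefore $\bar\partial\omega^{d,d-1}=d\omega^{d,d-1}$. By Lelong's theorem the current of integration on $X$ is closed, so $I'(s)=0$.

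By (M1) we have $I(0)=\emu(X)$. Pushing forward to $\CC^d$ gives
\[I(1)=(2\pi i)^{-d}\int_{\CC^d}R\,e^{-|x|^2}\prod_jd\bar x_j\wedge dx_j=R.\qedhere\]
\end{proof}

\subsection{Torus translates of a linear space}
We next localise on a torus orbit closure in a Grassmannian, in the manner of \cite{FS}.

\begin{proposition}\label{toric}
Let a torus $\TT$ act diagonally on $\CC^{\mathbf P}\oplus\CC^{\mathbf L}$ with nonzero weights. Suppose that the weights of $\CC^{\mathbf P}$, listed in $\mathbf P$, lie in an open half-space. Let $p\in\CC^{\mathbf P}$ have no zero coordinate, and let $\Lambda\subset\CC^{\mathbf L}$ be a linear subspace preserved by the stabiliser of $p$. Regard $\mathbf L$ as the list of coordinate functions on $\Lambda$, and let $\gamma(x)$ be the weight of the coordinate axis of $x$. Then
\[\emu\big(\overline{\TT\cdot(\{p\}\times\Lambda)}\big)=\sum_{I\text{ admissible}}\frac{\vol\Gamma_I}{\prod_{x\in I}\gamma(x)}.\]
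\end{proposition}

\begin{proof}
Let $Y$ be the closure of the orbit of $(p,\Lambda)$ in $\CC^{\mathbf P}\times\Gr(\dim\Lambda,\CC^{\mathbf L})$. This orbit is isomorphic to $\TT p$, so its character lattice is generated by $\mathbf P$. The total space of the tautological bundle on $Y$ maps properly and birationally onto the variety in the statement. We apply (M2) to this map.

The standard affine charts of the Grassmannian indexed by the bases $I$ cover $Y$. In the chart $I$, the nonzero coordinates of $\Lambda$ correspond to the exchanges, and have weights $\gamma(x')-\gamma(x)$. Those of weight zero are constant on $Y$. So the chart contains a fixed point of $Y$ exactly when $\Gamma_I$ is pointed, and this point is then unique. By (M3) the multiplicity of $Y$ there is $\vol\Gamma_I$. The tautological fibre has the weights $\gamma(x)$, $x\in I$.

It remains to see that each fixed point $(0,\Lambda_0)$ is counted once. It lies in the charts indexed by the bases for $\Lambda_0$, and $\Lambda_0$ is the direct sum of its weight spaces. In these charts $\Lambda$ and $\Lambda_0$ have the same coordinates of weight zero. So the only admissible one is the lexicographically first basis for $\Lambda_0$.
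\end{proof}

\subsection{A degree bound}
For a one-parameter subgroup $\chi$ we write $X^\chi$ for the fixed locus in $X$.

\begin{lemma}\label{decay}
For an invariant irreducible cone $X$ we have
\[\emu(X)(z+s\chi)=O(s^{\dim X^\chi-\dim X})\qquad\text{as }s\to\infty.\]
\end{lemma}

\begin{proof}
Write $\CC^N=C_0\oplus C_1$, where $C_0$ is fixed by $\chi$ and $C_1$ is spanned by the other coordinate axes. Dilating $C_1$ degenerates $X$ to its normal cone along $X\cap C_0$, which is supported in $X^\chi\times C_1$. A further Gr\"obner degeneration gives a union of coordinate subspaces of dimension $\dim X$. Each contains at most $\dim X^\chi$ axes of $C_0$, and contributes a multiple of the inverse product of its weights.
\end{proof}

\section{Hilbert schemes and tautological integrals}

This section recalls the constructions of \cite{BS,FR,Ka}. We include proofs because we need them for arbitrary Chow classes.

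Let $\Nil\subset\VV$ be the variety of associative nilpotent products. Let $V\subset\VV$ be the subspace where $u_{ij}^l=0$ unless $l>\max(i,j)$, and put $\Ass=V\cap\Nil$. The proper map $G\times_B\Ass\to\Nil$ gives
\[\ind:A^T_j(\Ass)=A_j^B(\Ass)=A^G_{j+\binom k2}(G\times_B\Ass)\longrightarrow A^G_{j+\binom k2}(\Nil).\]

Let $\calh=\Hilb_0^{k+1}(\CC^n)$ be the reduced punctual Hilbert scheme. It parametrises the ideals $\mathfrak a$ of codimension $k$ in $J=\mathfrak m/\mathfrak m^{k+2}$, where $\mathfrak m=(x_1,\dots,x_n)$. It carries the bundle $\cale$ with fibre $J/\mathfrak a$. Choosing a basis of this fibre identifies $\calh$ with the free quotient
\begin{equation}\label{quot}
\{(\psi,u)\in\Hom(\CC^{n*},\CC^k)\times\Nil:\ \psi\oplus u:\CC^{n*}\oplus\Sym^2\CC^k\to\CC^k\text{ is onto}\}/G.
\end{equation}
By flat pull-back, a class $\nu\in A^G_*(\Nil)$ defines a $\GL(n)$-equivariant class $\nu_\calh$ on $\calh$. Put
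\[\Theta(\nu)=\int_{\nu_\calh}\Euler(\cale\otimes\CC^m).\]

\begin{proposition}\label{dictionary}\leavevmode
\begin{enumerate}
\item If $\mu$ is a multiplication table of $A$ and $\Sigma_A\ne\emptyset$, then $\Tp_A^{n,m}=\Theta([\overline{G\mu}])$.
\item For $\zeta\in A_*^T(\Ass)$ with $K=\emu(\zeta)$, we have $\Theta(\ind\zeta)=\calt(K)$ and $\emu(\ind\zeta)=\widehat K$.
\item Let $P\supset B$ have block sizes $\mathbf d$, let $Y\subset\Ass$ be a $P$-invariant subvariety, and let $F(z)$ be a polynomial symmetric in each block. Then $\ind(Fz^{\mathbf d}\cap[Y])$ is the push-forward of $F\cap[G\times_PY]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\calh_A$ be the closure of the set of ideals with $J/\mathfrak a\cong A$. Over $\calh_A$, the jets with all components in $\mathfrak a$ form a subbundle of $J\otimes\CC^m$ with quotient $\cale\otimes\CC^m$. In its total space, consider the open set where $J/\mathfrak a\cong A$ and the components generate $\mathfrak a$. This set is nonempty and maps bijectively onto $\Sigma_A$. So the subbundle maps properly and birationally onto $\overline{\Sigma}_A$.

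(2) Let $M$ be defined as in \eqref{quot}, with $V$ in place of $\Nil$ and $B$ in place of $G$. This is Kazarian's non-associative Hilbert scheme. Dually, a point of $M$ is a flagged space $\mathcal D_1\subset\dots\subset\mathcal D_k$ with an injection into $\CC^n\oplus\Sym^2\mathcal D_k$ which sends $\mathcal D_l$ into $\CC^n\oplus\Sym^2\mathcal D_{l-1}$. So $M$ is a tower of projective bundles, whose $l$th step chooses a line
\[\mathcal D_l/\mathcal D_{l-1}\subset(\CC^n\oplus\Sym^2\mathcal D_{l-1})/\mathcal D_{l-1}.\]
The hyperplane class of this step is $z_l$. Let $\lambda_a$ and $\theta_b$ be the Chern roots of $\CC^n$ and $\CC^m$. To push a polynomial forward along the $l$th step, one multiplies it by
\[\frac{\prod_{i<l}(z_l-z_i)}{\prod_a(z_l+\lambda_a)\prod_{i\le j<l}w_{ij}^l}\]
and takes the coefficient of $z_l^{-1}$ at infinity.

The class $\zeta$ defines a class on the associative locus of $M$. By flat base change, its push-forward to $\calh$ is $(\ind\zeta)_\calh$. Its push-forward to $M$ is the polynomial $K\prod_{i\le j<l}w_{ij}^l$. The Euler class of $\cale\otimes\CC^m$ pulls back to $\prod_{l,b}(z_l+\theta_b)$, and
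\[\prod_b(z+\theta_b)\Big/\prod_a(z+\lambda_a)=z^\ell(1+c_1/z+c_2/z^2+\cdots).\]
Integrating down the tower gives $\calt(K)$. The second identity is localisation on $G/B$, whose tangent weights at the base point are $z_i-z_j$, $i<j$.

(3) The integral of $z^{\mathbf d}$ over $P/B$ is $1$, by the Vandermonde identity. Now apply the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem A]
The orbit $O$ lies in $\Ass$, and $P$ contains the automorphism group of $\mu$. So $G\times_P\overline O\to\overline{G\mu}$ is birational. Proposition \ref{dictionary} gives $\Tp_A^{n,m}=\calt(z^{\mathbf d}\emu(\overline O))$. As $P$ contains the scalars, $\overline O$ is a cone, and Proposition \ref{section} applies.
\end{proof}

\section{The toric model of Morin singularities}

From now on $2\le k\le8$, and $\mu$ is the product $e_ie_j=e_{i+j}$, with $e_l=0$ for $l>k$. Thus $O=B\mu$. The orbit $G\mu$ is the open subset of $\Nil$ where $A^k\ne0$, and it has dimension $k^2-k$.

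\begin{proposition}\label{virtual}
There is a class $\zeta_k\in A^T_{\binom k2}(\Ass)$ with $\emu(\zeta_k)=K_k^{\rm tor}$, such that $\ind\zeta_k-[\overline{G\mu}]$ is supported on $\Nil\setminus G\mu$.
\end{proposition}

The proof occupies this section. Its use of syzygies is close in spirit to the cosection localisation of \cite{KL}.

\subsection{Defects $0$ and $1$}
Let $V_\delta\subset V$ be spanned by the axes with $l-i-j=\delta\ge0$. Let $L\subset V_1$ be the space of vectors $u_{ij}^{i+j+1}=a_i+a_j-a_{i+j}$; it has dimension $k-2$. Put
\[S^\circ=T\cdot(\mu+L+V_{\ge2}),\qquad S=\overline{S^\circ}.\]
If $f_i=t^i+a_it^{i+1}+\cdots$, then $f_if_j=f_{i+j}+a_{ij}f_{i+j+1}+\cdots$. Hence $O\subset S^\circ$.

Let $U\subset V_{\ge0}$ be the open set where all $u_{1i}^{i+1}$ are nonzero. For an associative $u\in V_{\ge0}$, the space $A^k$ is spanned by $e_1^k=(\prod_iu_{1i}^{i+1})e_k$. So $u\in G\mu$ if and only if $u\in U$, and in that case $u\in O$.

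The stabiliser $\{(\tau,\tau^2,\dots,\tau^k)\}$ of $\mu$ in $T$ acts on $V_\delta$ by $\tau^\delta$. The complementary torus $\{t_1=1\}$ acts simply transitively on the possible values of $(u_{1i}^{i+1})_i$. It follows that $S^\circ$ is smooth and equals $S\cap U$.

\subsection{The remaining equations and their syzygies}
Write $(x,x',x'')=(xx')x''-x(x'x'')$. We say that the coefficient of $e_l$ in $(e_h,e_i,e_j)$ has defect $l-h-i-j$. All such coefficients of defect at most $1$ vanish on $S$, because $\mu$ is associative and $a_{hi}+a_{h+i,j}=a_{ij}+a_{h,i+j}$.

A coefficient of defect at least $2$ has $h+i+j\le6$. Either all three indices equal $2$, and it vanishes by commutativity, or one of them equals $1$. Therefore $S\cap\Ass$ is cut out in $S$ by the coefficients
\begin{equation}\label{E}
E_{ij}^l=\sum_s\big(u_{1i}^su_{sj}^l-u_{ij}^su_{1s}^l\big),\qquad i\ge1,\quad j\ge2,\quad i+j+3\le l\le k,
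\end{equation}
of $(e_1,e_i,e_j)$. The equation $E_{ij}^l$ has weight $\eps_{ij}^l$. There are no such equations for $k\le5$, and there are $1,4,10$ of them for $k=6,7,8$.

Every commutative product satisfies $x(x,x,x')+(x,x',x^2)-(x,x,xx')=0$, as one sees by expanding. Take $x=e_1$, $x'=e_j$ and the coefficient of $e_l$, for $(j,l)=(2,7),(3,8),(2,8)$. On $S$ we obtain
\begin{equation}\label{syz}
\begin{aligned}
&u_{16}^7E_{12}^6+u_{11}^2E_{22}^7-u_{12}^3E_{13}^7=0,\\
&u_{17}^8E_{13}^7+u_{11}^2E_{32}^8-u_{13}^4E_{14}^8=0,\\
&u_{17}^8E_{12}^7+u_{11}^2E_{22}^8-u_{12}^3E_{13}^8+u_{16}^8E_{12}^6+u_{11}^3E_{23}^8-u_{12}^4E_{14}^8=0.
\end{aligned}
\end{equation}
We use the first $\varrho$ of these relations, where $\varrho=0$ for $k\le6$, $\varrho=1$ for $k=7$, and $\varrho=3$ for $k=8$.

Let $\Xi$ be the $T$-module with coordinates $\xi_{ij}^l$ and weights $-\eps_{ij}^l$, indexed as in \eqref{E}. Then $E$ is an equivariant map $S\to\Xi^*$. The coefficients in \eqref{syz} are vectors $R_1(u),\dots,R_\varrho(u)\in\Xi$ annihilated by $E(u)$. They are independent on $S^\circ$, as the coefficients of $E_{22}^7,E_{32}^8,E_{22}^8$ show. Their span defines an equivariant map $S^\circ\to\Gr(\varrho,\Xi)$.

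Let $\widetilde S\subset S\times\Gr(\varrho,\Xi)$ be the closure of the graph of this map, with tautological bundle $\calr$. Then $E$ is a section of $\calr^\perp\subset\Xi^*$ on all of $\widetilde S$, and its zero locus maps properly to $S\cap\Ass$. We define $\zeta_k$ to be the push-forward of its localised top Chern class \cite[\S14.1]{Fu}.

\subsection{The class over the open orbit}
Call a coordinate $u_{ij}^l$ \emph{dependent} if $i,j\ge2$ and its defect is at least $2$. There are none for $k\le5$, and $1,3,7$ of them for $k=6,7,8$. This number is the rank of $\calr^\perp$. Forgetting the dependent coordinates maps $S^\circ$ onto a smooth irreducible variety $S'$ of dimension
\[(k-1)+(k-2)+\tbinom{k-2}2=\tbinom k2.\]
In particular $\zeta_k$ has dimension $\binom k2$.

On $U$, the equation $E_{ij}^l=0$ expresses $u_{i+1,j}^l$ through $u_{ij}^{l-1}$, coordinates of smaller defect, and coordinates with a lower index $1$. By induction on the defect and then on $l$, the zero scheme of $E$ in $S^\circ$ embeds as a closed subscheme of $S'$. Its underlying set is $O$, of dimension $\binom k2$, so it is all of $S'$ and is reduced. Hence $\zeta_k$ restricts to $[O]$ over $U$. Since $\ind[\overline O]=[\overline{G\mu}]$, the claim about supports follows by excision.

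\subsection{The multiplicity}
Let $Y\subset V\oplus\Xi$ be the image of the total space of $\calr$. The map onto $Y$ is proper and birational. So the multidegree of $Y$ is the push-forward to $V$ of $\Euler(\Xi/\calr)\cap[\widetilde S]$. As $\calr^\perp=(\Xi/\calr)^*$, we get
\begin{equation}\label{dual}
\emu(\zeta_k)=(-1)^{\varrho}\prod\eps_{ij}^l\cdot\emu(Y).
\end{equation}

Let a further $\CC^*$, with weight $y$, act on $\Xi$ by scalars. It preserves $Y$, so we may compute for $\TT=T\times\CC^*$ and then put $y=0$. The variety $Y$ has $V_{\ge2}$ as a direct factor, which accounts for the denominator in \eqref{Ktor}. We claim that the other factor is of the form treated in Proposition \ref{toric}.

For $k=8$, a general point of $Y$ can be moved by $\TT$ to one with
\[u\in\mu+L+V_{\ge2},\qquad \xi=b_1R_1(u)+b_2R_2(u)+R_3(u).\]
Its coordinates in $V_0$ equal $1$. Moreover $(\xi_{12}^7,\xi_{22}^8,\xi_{13}^8)=(1,1,-1)$ and $\xi_{12}^8=0$. The nonzero constants form the point $p$, with weights $\mathbf P_8$. By \eqref{syz}, the coordinates in $V_1$ and the other six coordinates of $\xi$ are the linear forms $\mathbf L_8$; they parametrise $\Lambda$. The stabiliser of $p$ consists of the elements $((\tau,\dots,\tau^8),\tau^3)$, and acts on $\CC^{\mathbf L_8}$ by the scalar $\tau$.

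For $k=7$ we take $p=\mu$ and $\Lambda=L\oplus\CC R_1(\mu)$. For $k\le6$ we take $p=\mu$ and $\Lambda=L$. In these cases too the stabiliser of $p$ preserves $\Lambda$. All weights in $\mathbf P_k$ are positive when $z_i=-1$ and $y$ is large. Proposition \ref{toric} and \eqref{dual} now give $\emu(\zeta_k)=K_k^{\rm tor}$. This proves Proposition \ref{virtual}.\qed

\section{Removing the excess components}

\subsection{The large components}
The fixed space of $\chi_r$ in $\VV$ is $H_r=\Hom(\Sym^2\CC^r,\CC^{k-r})$, and $\emu(H_r)=1/D_r$. Let $P_r$ be the stabiliser of $F^{r+1}$, and put $N_r=G\cdot H_r\subset\Nil$. We need the cases
\begin{equation}\label{cases}
(k,r)=(7,4),\ (8,4),\ (8,5).
\end{equation}
The map $G\times_{P_r}H_r\to N_r$ is proper. It is injective over the surjective products, for which $F^{r+1}=A^2$. So $N_r$ has dimension $42$, $56$ and $60$ respectively. The first of these families goes back to Iarrobino and Emsalem \cite{IE}.

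For $k=8$ let $H_Z\subset V$ be the space of products on $A=\CC^8$ with
\begin{equation}\label{Z}
A^2\subset F^5,\qquad F^2A\subset F^6,\qquad F^5A\subset F^8,\qquad F^5F^2=0,\qquad F^6A=0.
\end{equation}
Its $32$ coordinates are $u_{11}^5$, $u_{15}^8$ and the $u_{ij}^l$ with $i\le j\le4$ and $l\ge6$. These products are associative, since $(xx')x''$ depends only on the images of the three factors in the line $A/F^2$.

The space $H_Z$ is invariant under the parabolic $P_Z$ with blocks $(1,3,1,2,1)$. Put $\widetilde Z=G\times_{P_Z}H_Z$ and $Z=G\cdot H_Z$. A general point of $H_Z$ has Hilbert function $(1,4,3,1)$, and it determines the flag:
\[F^2=\Ann A^2,\qquad F^5=A^2,\qquad F^6=A^2\cap\Ann A,\qquad F^8=A^3.\]
So $\widetilde Z\to Z$ is birational and $\dim Z=24+32=56$. By Proposition \ref{dictionary},
\begin{equation}\label{KZ}
\Theta([Z])=\calt(K_Z),\qquad \emu(Z)=\widehat{K_Z}.
\end{equation}

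\begin{lemma}\label{components}
The irreducible components of $\Nil\setminus G\mu$ of dimension at least $k^2-k$ are as follows. There are none for $k\le6$. For $k=7$ there is only $N_4$. For $k=8$ they are $N_4$, $N_5$ and $Z$.
\end{lemma}

\begin{proof}
Stratify $\Nil$ by the Hilbert function $(1,r,h_2,\dots,h_s)$ of $\CC\oplus A$. By \eqref{quot}, for $n\ge r$ a stratum has dimension at least $k^2-k$ if and only if the corresponding stratum of $\calh$ has dimension at least $k(n-1)$.

Jelisiejew and Keneshlou \cite[Theorem 1.3]{JK} prove that $\Hilb_0^{k+1}(\CC^3)$ is irreducible of dimension $2k$ for $k+1\le11$. Its curvilinear locus is open, so this excludes $r=2,3$.

Let $r\ge4$, take $n=r$, and put $q=\binom{r+1}2$. We compare the dimension of each stratum with $k(r-1)$; for $k\le7$ see also \cite{CEVV}. We use inverse systems, that is, spaces of polynomials in $r$ variables closed under differentiation. The leading forms of an inverse system form a graded one with the same Hilbert function. Since $h_2+\dots+h_s\le4$, Macaulay's bound leaves the following cases.

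(a) $s\le2$. The stratum is a Grassmannian of dimension $h_2(q-h_2)$. This is less than $(r+h_2)(r-1)$ for $h_2\le2$. The remaining possibilities are those in \eqref{cases}.

(b) $s\ge3$ and $h_2=\dots=h_s=1$. The top leading form is a power of a linear form. So there is a coordinate $x$ with $A^2=\langle x^2,\dots,x^s\rangle$. Subtract from each other coordinate a polynomial in $x$, of degree less than $s$ and without constant term, to obtain $y_i$ with $xy_i=0$. Then $y_iy_j\in\CC x^s$. The dimension is therefore at most
\[(r-1)(s-1)+\tbinom r2=k(r-1)-\tbinom r2.\]

(c) $(h_2,h_3)=(2,1)$ or $(3,1)$, and $s=3$. Suppose that the leading cubic has $j\le h_2$ essential variables. We choose this cubic, then a space of quadrics containing its $j$ independent derivatives, and then its quadratic term modulo these quadrics. This gives an irreducible family of dimension
\[j(r-j)+\tbinom{j+2}3-1+(h_2-j+1)(q-h_2).\]
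For $(1,4,2,1)$ the values are $19,15<21$. For $(1,5,2,1)$ they are $30,22<32$. For $(1,4,3,1)$ they are $24,21,19$, against $k(r-1)=24$. So exactly one family is large enough, and its closure must be $Z$.

(d) $(1,4,2,2)$. A general leading cubic has two essential variables, and its derivatives span the quadrics. A pencil of binary quadrics depends on $4+2$ parameters, and it determines the pencil of cubics. The quadratic terms of the cubics add $2\cdot8$ parameters. The total is $22<24$.

(e) $(1,4,2,1,1)$. Modulo polynomials of degree at most $1$, the inverse system is spanned by $F=X^4+F_3+F_2$, $\partial_XF$, $X^2$ and a quadric $Q$. Complete $X$ to coordinates $X,Y_1,Y_2,Y_3$. Then $\partial F_3/\partial Y_i\in\langle X^2,Q\rangle$, and we may assume that $F_3$ has no term $X^3$. There are $3$ parameters for $X$, $8$ for $F_2$, and $3$ for the terms $X^2Y_i$ of $F_3$. If $F_3$ has no other terms, then $Q$ adds $8$ parameters. Otherwise the $Y$-derivatives of the remaining part of $F_3$ span a line. That part is then $\alpha XY^2+\alpha'Y^3$ for one linear form $Y$; it depends on $4$ parameters and determines $Q$. The total is at most $22<24$.
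\end{proof}

\subsection{The components with $A^3=0$}

\begin{lemma}\label{projector}
Let $(k,r)$ be one of the cases \eqref{cases}.
\begin{enumerate}
\item Let $Y\subset\Nil$ be an irreducible $G$-invariant subvariety of dimension $k^2-k$, not contained in $N_r$. If $\widehat K=\emu(Y)$, then $p_r(K)=0$.
\item Let $F$ be an $S_r\times S_{k-r}$-invariant polynomial of degree $\dim N_r-(k^2-k)$. Then $p_r(Fz^{(r,k-r)}/D_r)=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the substitution $z\mapsto z+s\chi_r$, the polynomial $D_r$ is unchanged and $\Delta_r$ acquires degree $r(k-r)$ in $s$.

(1) By Lemma \ref{decay}, it suffices to show that
\[\dim(Y\cap H_r)<k^2-k-r(k-r).\]
The right hand side is $30,40,41$ in the three cases. The non-surjective elements of $H_r$ form a set of dimension $22,33,32$ respectively. Let $Y'$ be the set of surjective elements of $Y\cap H_r$. Then $G\times_{P_r}Y'$ injects into $Y\cap N_r\subsetneq Y$, so $\dim Y'+r(k-r)<k^2-k$.

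(2) Here $\widehat K$ is the sum of the terms $\sigma\big(F/(D_r\Delta_r)\big)$ over $\sigma\in S_k/(S_r\times S_{k-r})$. The identity coset contributes the constant term of $F(z+s\chi_r)$, which is $F$.

For any other coset, some upper index of the factors $w_{ij}^l$ of $\sigma D_r$ has $\chi_r$-weight $1$, and some lower index has $\chi_r$-weight $2$. Every factor containing one of these indices depends on $s$. There are $\binom{r+1}2+r(k-r-1)$ such factors, that is, $18,22,25$ in the three cases. Since $\deg F+\deg\Delta_r$ is $12,16,19$ respectively, these terms tend to $0$.
\end{proof}

\subsection{The component $Z$}
We detect $Z$ by a restriction equation in the sense of Rim\'anyi \cite{Ri1}. In the next lemma, multidegrees are taken in $\VV$.

\begin{lemma}\label{test}
For $k=8$ we have $[\overline{G\mu}](\chi_*)=0$ and $[Z](\chi_*)\ne0$.
\end{lemma}

\begin{proof}
Let $u_*$ be the algebra whose nonzero products are
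\[e_1e_4=e_2e_3=e_6,\qquad e_2e_4=e_7,\qquad e_1e_5=e_8,\qquad e_3^2=e_7+e_8.\]
It lies in $H_Z$ and is fixed by $\chi_*$. Put $C=\langle e_1,\dots,e_5\rangle$. Multiplication by $v\in C$ is the map $C\to\langle e_6,e_7,e_8\rangle$ with matrix
\begin{equation}\label{matrix}
\begin{pmatrix}v_4&v_3&v_2&v_1&0\\0&v_4&v_3&v_2&0\\v_5&0&v_3&0&v_1\end{pmatrix}.
\end{equation}

\emph{The first claim.} It suffices to prove $u_*\notin\overline{G\mu}$, since the class then restricts to zero at this fixed point. We use the skew-symmetric obstruction to smoothability from \cite{CEVV,EV}, and prove the case we need.

For $u\in\VV$ and $l\in\{6,7,8\}$, let $q_l$ be the bilinear form $(u_{ij}^l)$ on $C$. Consider the linear system
\begin{equation}\label{skew}
q_l(v^{l'},\cdot)=q_{l'}(v^l,\cdot)\quad\text{for all }l,l',\qquad (v^6,v^7,v^8)\in C^3.
\end{equation}
We show that its solution space has dimension at least $3$ on $\overline{G\mu}$. This condition is closed, so we may take $u$ general in $G\mu$.

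Then $1,e_1,\dots,e_8$ is a basis of $R=\CC[t]/t^9$. Let $\tau:R\to\CC$ be the coefficient of $t^8$. Write the coordinate functionals of $e_6,e_7,e_8$ as $x\mapsto\tau(g_lx)$. The $g_l\in R$ are linearly independent, and $g_6$ is a unit by generality. The six conditions $\tau(fg_lg_{l'})=0$ define a space of elements $f\in R$ of dimension at least $3$.

For such $f$ we have $fg_l=\alpha_l+v^l$ with $\alpha_l\in\CC$ and $v^l\in C$. For $x\in C$ we get $q_l(v^{l'},x)=\tau(fg_lg_{l'}x)$, so the $v^l$ solve \eqref{skew}. If they all vanish, then $\alpha_6g_7=\alpha_7g_6$. This forces $\alpha_6=0$, and hence $f=0$. The bound follows.

For $u_*$, write the unknown vectors as $a,b,c$. By \eqref{matrix}, the system \eqref{skew} reads
\begin{align*}
(b_4,b_3,b_2,b_1,0)&=(0,a_4,a_3,a_2,0),\\
(c_4,c_3,c_2,c_1,0)&=(a_5,0,a_3,0,a_1),\\
(0,c_4,c_3,c_2,0)&=(b_5,0,b_3,0,b_1).
\end{align*}
Every unknown except $c_5$ must vanish. So the solution space is a line, and $u_*\notin\overline{G\mu}$.

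\emph{The second claim.} We first show that $u_*$ has exactly one preimage in $\widetilde Z$. Let a flag satisfy \eqref{Z} for $u_*$. Then $F^6=\Ann A=\langle e_6,e_7,e_8\rangle$. Also $F^5=F^6+\CC v$ for some $v\in C$ for which \eqref{matrix} has rank one. The $2\times2$ minors give $v_4=0$, $v_3=0$, $v_2=0$ and $v_1=0$ in turn. So $v\in\CC e_5$, and then $F^8=e_5A$ and $F^2=\Ann e_5$.

The fixed space $\VV^{\chi_*}$ has the eight coordinates $u_{14}^6$, $u_{23}^6$ and $u_{15}^l,u_{24}^l,u_{33}^l$ for $l=7,8$. A general point of it is brought to $u_*$ by rescaling $e_4$, $e_1$, $e_5$ in this order, and then choosing new bases of $\langle e_6\rangle$ and $\langle e_7,e_8\rangle$. So a general point also has exactly one preimage. Hence exactly one component of $\widetilde Z^{\chi_*}$ dominates $\VV^{\chi_*}$, and it does so birationally.

Apply the localisation formula for $\chi_*$ on the smooth variety $\widetilde Z$, and push forward. Proper subvarieties of the affine space $\VV^{\chi_*}$ are rationally equivalent to zero. So only the dominant component contributes, and only through the leading term of the inverse Euler class of its normal bundle. Thus $[Z](\chi_*)$ is the product of the nonzero $\chi_*$-weights of $\VV$, divided by the product of the normal weights of that component. This is not zero.
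\end{proof}

\subsection{Proof of Theorem B}
Let $\nu=\ind\zeta_k$, a class of dimension $k^2-k$. By Propositions \ref{dictionary} and \ref{virtual},
\[\Theta(\nu)=\calt(K_k^{\rm tor}),\qquad \emu(\nu)=\widehat{K_k^{\rm tor}}.\]
The difference $\nu-[\overline{G\mu}]$ is a sum of classes on the components of $\Nil\setminus G\mu$. Only the components listed in Lemma \ref{components} carry nonzero classes of this dimension. For $k\le6$ there are none, and the theorem follows from Proposition \ref{dictionary}(1).

The map $G\times_{P_r}H_r\to N_r$ is proper and surjective. So every rational class of dimension $k^2-k$ on $N_r$ is the push-forward of $F\cap[G\times_{P_r}H_r]$, for some $F$ as in Lemma \ref{projector}(2). Call this push-forward $\nu_r(F)$. By Proposition \ref{dictionary}(3), it is induced from a class with multiplicity $Fz^{(r,k-r)}/D_r$. Note also that $p_r(K)$ depends only on $\widehat K$, and does so linearly.

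For $k=7$ we have $\nu=[\overline{G\mu}]+\nu_4(F)$ with $F$ constant. Lemma \ref{projector} gives $F=p_4(K_7^{\rm tor})$. Therefore
\[\Tp_7^{n,m}=\Theta(\nu-\nu_4(F))=\calt(\Pi_4K_7^{\rm tor}).\]

For $k=8$ we have
\[\nu=[\overline{G\mu}]+\kappa[Z]+\nu_4(F)+\nu_5(F'),\]
where $\kappa,F\in\QQ$, the polynomial $F'$ has degree $4$, and $\nu_4(F)=F[N_4]$. None of $\overline{G\mu}$, $Z$, $N_4$ lies in $N_5$, so Lemma \ref{projector} gives $F'=p_5(K_8^{\rm tor})$. Neither $\overline{G\mu}$ nor $Z$ lies in $N_4$, so in the same way $F=p_4(\Pi_5K_8^{\rm tor})$. For $K'=\Pi_4\Pi_5K_8^{\rm tor}$ we conclude from \eqref{KZ} that
\[\calt(K')=\Tp_8^{n,m}+\kappa\,\calt(K_Z),\qquad \frac{\widehat{K'}}{\widehat{K_Z}}=\frac{[\overline{G\mu}]}{[Z]}+\kappa.\]
By Lemma \ref{test}, the last function is regular at $\chi_*$, with value $\kappa$. This completes the proof of Theorem B.\qed

\begin{remark}
Every algebra in $N_4$, $N_5$ or $Z$ needs at least four generators. So the corrections are supported on jets of corank at least $4$, a locus of codimension $4(\ell+4)$. They have degree $k(\ell+1)$. Hence $\Tp_7^{n,m}=\calt(K_7^{\rm tor})$ for $\ell\le2$, and $\Tp_8^{n,m}=\calt(K_8^{\rm tor})$ for $\ell\le1$.
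\end{remark}

\begin{remark}
The bound $k\le8$ enters in two ways. It ensures that only one syzygy has coefficients of positive defect, so that $Y$ is swept out by translates of a single linear space. It also keeps the list in Lemma \ref{components} short. Formula \eqref{morin} has no such restriction.
\end{remark}

\end{document}
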